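\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\tX}{\widetilde X}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\sN}{\mathcal N}
\newcommand{\sK}{\mathcal K}
\newcommand{\bC}{\mathbf C}
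\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}

\title{Double points and almost simple $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $K$-equivalent maps that are resolved by one blow-up on each side, where the centers are allowed to be singular. We assume that the common blow-up is smooth and that its exceptional divisor is normal with at most double points. We prove that the singular locus of this divisor is a disjoint union of rational homogeneous varieties of eight types, and that every type occurs. Besides Grassmannian flops and stratified Mukai flops, the list contains flops attached to $A_{2r-1}$, $E_6$ and $F_4$ that appear to be new.
\end{abstract}

\maketitle

\section*{Introduction}

A birational map $\chi\colon X_1\dto X_2$ of smooth projective varieties is \emph{$K$-equivalent} if $f_1^*K_{X_1}=f_2^*K_{X_2}$ on a smooth projective resolution
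\[
X_1\xleftarrow{\ f_1\ }\tX\xrightarrow{\ f_2\ }X_2 .
\]
It is \emph{simple} if both $f_i$ can be taken to be blow-ups along smooth centers \cite{Li19}. Kanemitsu proved that the exceptional divisor of a simple map is a family of \emph{roofs}, which are certain Fano manifolds with two projective bundle structures, and he found eight types of roofs \cite{Kan22}. Rampazzo and Zhang have recently shown that there are no others \cite{RZ26}.

Several of the best known flops are not simple, although one blow-up on each side resolves them. This is the case for Grassmannian flops \cite{DS14} and for stratified Mukai flops \cite{Mar01,Nam06,Fu07}. Their graphs are smooth, but their centers and exceptional divisors are singular, and the fibers of $f_i$ jump in dimension. These flops were constructed from group actions. The purpose of this paper is to classify the first kind of jump that can occur, without assuming a group action or a symplectic form.

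\subsection{Results}

\begin{definition}\label{def:as}
A $K$-equivalent map $\chi$, not an isomorphism, is \emph{almost simple} if it has a resolution as above such that:
\begin{enumerate}
\item $f_i$ is the blow-up of a closed subscheme $Y_i\subset X_i$ of codimension at least two;
\item the scheme $E=f_1^{-1}(Y_1)=f_2^{-1}(Y_2)$ is a normal variety, and $\mult_wE\le 2$ for all $w\in E$.
\end{enumerate}
We define $r\geq2$ by $K_{\tX}=f_i^*K_{X_i}+(r-1)E$. We will see that $r=\codim Y_i$. A \emph{class} is the set of points of $E$ that can be joined to a given point by a chain of fibers of $f_1$ and $f_2$.
\end{definition}

No assumption is made on the analytic type of the double points, or on the locus that they form. For a simple map the classes are the roofs.

Each row of Table~\ref{table} gives a Dynkin diagram $D$ and two disjoint sets of nodes $I$ and $J$. If $G$ is the corresponding group, then $R=G/P_I$ has two contractions $p_i\colon R\to V_i$, both with fiber $F$. Let $\pi\colon G/P_{I\cup J}\to R$ be the projection, and let $H$ be the globally generated line bundle of weight $\sum_{j\in J}\omega_j$. The \emph{model bundles} $N$ on $R$ and $N_i$ on $V_i$ are defined by
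\[
N^\vee=\pi_*H,\qquad N_i^\vee=p_{i*}N^\vee .
\]

\begin{table}[ht]
\small
\begin{tabular}{cccccccc}
Type&$r$&$D$&$I$&$J$&$R$&$F$&$\dim N_i$\\ \hline
1&$\ge2$&$A_r\times A_r$&$2,2'$&$1,1'$&$\Gr(2,r+1)^2$&$\Gr(2,r+1)$&$4r$\\
2&$\ge2$&$A_{r+2}$&$2,r+1$&$1,r+2$&$\Fl(2,r+1;r+3)$&$\Gr(2,r+1)$&$4r+4$\\
3&$\ge2$&$A_{2r-1}\times A_1$&$r-1,r+1$&$r,1'$&$\Fl(r-1,r+1;2r)$&$\Gr(2,r+1)$&$(r+1)^2$\\
4&$4$&$E_6$&$3,5$&$1,6$&$E_6/P_{3,5}$&$\Gr(2,5)$&$35$\\
5&$2$&$F_4$&$2,3$&$1,4$&$F_4/P_{2,3}$&$\bP^2$&$26$\\
6&$3$&$A_5$&$1,5$&$3$&$\Fl(1,5;6)$&$\bP^4$&$15$\\
7&$3$&$D_5$&$4,5$&$2$&$\OG(4,10)$&$\bP^4$&$20$\\
8&$5$&$E_6$&$1,6$&$2$&$E_6/P_{1,6}$&$\bQ^8$&$32$
\end{tabular}
\medskip
\caption{Nodes are numbered as in Bourbaki, and primes refer to the second factor. The last column is the dimension of the total space of $N_i$.}\label{table}
\end{table}

\begin{theorem}[Classification]\label{thm:main}
Let $\chi$ be an almost simple $K$-equivalent map. Then $\Sing E$ is a union of classes, and $\chi$ is simple if $\Sing E$ is empty. Let $R\subset\Sing E$ be a class and put $V_i=f_i(R)$.
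\begin{enumerate}
\item The pair $(r,R)$ appears in Table~\ref{table}, and $R\to V_i$ are the two contractions of $R$.
\item Assume that the tangent cones of $E$ have constant rank along $R$. This is automatic unless $F$ is $\bP^2$ or $\bP^4$. Then the normal bundles of $R\subset\tX$ and $V_i\subset X_i$ contain trivial subbundles, identified with each other by $df_i$, such that the quotients are the model bundles $N$ and $N_i$ of a row of the table.
\end{enumerate}
Conversely, every row arises in this way from an almost simple $K$-equivalent map.
\end{theorem}

\begin{corollary}\label{cor:dim}
Let $\chi$ be almost simple. If $\dim X_i\le6$, then $\chi$ is simple, and this bound is sharp. If $\dim X_i\le10$ and $\Sing E\neq\emptyset$, then $r=2$ and every class in $\Sing E$ is $\bP^2\times\bP^2$ or $\Fl(1,3;4)$.
\end{corollary}

\begin{remark}
Type 1 is a Grassmannian flop. Types 2, 7 and 8 are stratified Mukai flops, of types $A$, $D_5$ and $E_{6,I}$ in the terminology of \cite{Nam06}. Type 6 relates the two resolutions of the cone of partially decomposable forms in $\wedge^3\bC^6$ (see \cite{BFMT20}). We know no reference for types 3, 4 and 5. For $r=3$, types 2 and 3 have the same $R$ but different model bundles.

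Deleting $J$ from $D$ gives the diagram of the roof that appears away from $\Sing E$ in the model. In the notation of \cite{Kan22}, this roof has type $A_{r-1}\times A_{r-1}$ for types 1, 3 and 6, type $A_r^M$ for types 2, 7 and 8, type $D_4$ for type 4, and type $C_2$ for type 5.
\end{remark}

The proof goes as follows. In Section~\ref{sect:fibers} we compare a discrepancy with the order of a Jacobian, and deduce that all fibers of $f_i$ are smooth, of dimension $0$, $r-1$ or $2(r-1)$. In Section~\ref{sect:cone} we show that the normal cone along a class in $\Sing E$ yields a \emph{simple} $K$-equivalent map between two projective bundles. For stratified Mukai flops, this reduction to a simple flop by blowing up is due to Markman \cite{Mar01} and Chaput--Fu \cite{CF07}. The fibers are then determined by a theorem of Fu and Hwang \cite{FH18}. In Section~\ref{sect:class} we determine how the two fibrations fit together, using the classification of roofs and the flag bundle method of Occhetta, Sol\'a Conde and Wi\'sniewski \cite{OSW16}. In Section~\ref{sect:symp} we show that only types 2, 7 and 8 occur on symplectic varieties, which extends \cite[Theorem~6.2]{Kan22}.

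We do not treat points of multiplicity three or more. Nor do we prove the $DK$-hypothesis \cite{Kaw02} for the new flops; they are further test cases for it.

\begin{convention}
The ground field is $\bC$. For a vector bundle $N$, we write $P(N)$ for the bundle of \emph{lines} in $N$, and $H$ for the dual of its tautological line bundle. The relative tangent bundle of a smooth morphism $p$ is $T_p$. We put $s=r-1$ and $L=\cO(-E)$. By Definition~\ref{def:as}, $L$ is very ample on the fibers of $f_i$.
\end{convention}

\section{Preliminaries}

\subsection{Roofs and flag manifolds}

A smooth projective variety is a roof of $\bP^k$-bundles if it has two different $\bP^k$-bundle structures, is chain connected by their fibers, and carries a line bundle that is $\cO(1)$ on all these fibers \cite[Proposition~1.5 and Corollary~2.5]{Kan22}.

\begin{theorem}[{\cite[Theorem~0.2]{Kan22}, \cite[Theorems~A and B]{RZ26}}]\label{thm:roofs}
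The roofs of $\bP^{r-1}$-bundles are the following:
\begin{itemize}
\item $\bP^{r-1}\times\bP^{r-1}$, of type $A_{r-1}\times A_{r-1}$;
\item $\Fl(1,r;r+1)$, of type $A_r^M$;
\item $\Fl(r-1,r;2r-1)$ with $r\ge3$, of type $A^G_{2r-2}$;
\item the variety of isotropic flags $U_{r-1}\subset U_r$ in a symplectic $\bC^{3r-2}$ with $r$ even, of type $C_{3r/2-1}$;
\item $\OG(r-1,2r)$ with $r\ge4$, of type $D_r$;
\item $F_4/P_{2,3}$ with $r=3$, and $G_2/P_{1,2}$ with $r=2$;
\item one non-homogeneous roof with $r=3$, of type $G_2^\dagger$.
\end{itemize}
The exceptional divisor of a simple $K$-equivalent map, with its two projections, is an \'etale locally trivial family of roofs over a smooth projective variety.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A.1]{OSW16}, refining \cite{OSWW17}}]\label{thm:flag}
Let $\Phi$ be a smooth projective variety of Picard number $\rho$. Assume that $\Phi$ has $\rho$ elementary contractions that are smooth $\bP^1$-fibrations with numerically independent fibers. Then $\Phi$ is the complete flag manifold of a semisimple group.
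\end{theorem}

\begin{lemma}\label{lem:ott}
Let $p_1,p_2$ be the projections of the roof of type $G_2^\dagger$, in either order. Each fiber $\bP^2$ of $p_2$ has a distinguished point with the following property: $T_{p_1}$ restricts to $\cO\oplus\cO(-2)$ on the lines through this point, and to $\cO(-1)^{\oplus2}$ on all other lines.
\end{lemma}

\begin{proof}
By \cite[Example~5.11]{Kan22}, the roof is $\{(x,y)\in\bQ^5\times\bQ^5\mid xy=0\}$, where $\bQ^5$ is the quadric of null imaginary octonions. This description is symmetric in $x$ and $y$. Let $A_x$ be the three-dimensional space of imaginary octonions annihilated by $x$. Fix $y$ and a line $\lambda\subset P(A_y)$. On $\lambda$, the bundle $T_{p_1}$ has fibers $A_x/y$. It is a subbundle of a trivial bundle, and its degree is $3-5=-2$. So it has one of the two stated types, and it has the first exactly when $\bigcap_{x\in\lambda}A_x\neq y$.

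If $y\in\lambda$, this intersection contains $\lambda$. If $y\notin\lambda$, it equals $y$. Indeed, $xy=0$ is the collinearity relation of the split Cayley hexagon, which contains no triangles or quadrangles \cite{VM98}. Thus the distinguished point is $(y,y)$.
\end{proof}

\subsection{Quadratic transformations}

A birational map $\bP^n\dto Z$ onto a smooth variety $Z\subset\bP^M$ with $\operatorname{Pic}Z=\bZ\,\cO(1)$ is \emph{special of type $(2,1)$} if it is given by quadrics, its base scheme is smooth and irreducible, and its inverse is given by linear forms.

\begin{theorem}[{\cite{FH18}}]\label{thm:FH}
The base locus of a special birational transformation of type $(2,1)$ is, inside its linear span, one of the following: a quadric hypersurface; the Segre variety $\bP^1\times\bP^r$ with $r\ge2$; $\Gr(2,5)\subset\bP^9$; the spinor tenfold in $\bP^{15}$; a smooth linear section of $\bP^1\times\bP^2$ of codimension at most two; a smooth linear section of $\Gr(2,5)$ of codimension at most three.
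\end{theorem}

We use it in the following form. Here $U$ is the tautological subbundle of a Grassmannian.

\begin{proposition}\label{prop:local}
Let $F$ be a smooth projective variety of dimension $2(r-1)>0$ with a very ample line bundle $L$. Let $N\subset\bC^n\otimes\cO_F$ be a subbundle of rank $m\ge2$, and let $q$ be a nowhere zero quadratic form on $N$ with values in $L^{-1}$. Assume that $P(N)\to\bP^{n-1}$ is the blow-up of a smooth connected subvariety $B$ of codimension $r$, with exceptional divisor $Q=\{q=0\}$. Then $L=\cO_F(1)$, and one of the following holds.
\begin{itemize}
\item[(S)] $B=\bP^1\times\bP^r$, $F=\Gr(2,r+1)$, $N=\bC^2\otimes U$, $m=4$ and $Q=\bP^1\times\Fl(1,2;r+1)$.
\item[(P)] $r=3$, $B=\Gr(2,5)$, $F=\Gr(4,5)=\bP^4$, $N=\wedge^2U$, $m=6$ and $Q=\Fl(2,4;5)$.
\item[(O)] $r=5$, $B=D_5/P_5$, $F=\bQ^8$, $N$ is a spinor bundle, $m=8$ and $Q=D_5/P_{1,5}$.
\item[(S$'$)] $r=2$, $B$ is a linear section of $\bP^1\times\bP^2$, $F=\bP^2$ and $2\le m\le3$.
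\item[(P$'$)] $r=3$, $B$ is a linear section of $\Gr(2,5)$, $F=\bP^4$ and $3\le m\le5$.
\end{itemize}
We have $c_1(N)=-cL$, where $c=2,3,4$ for $F=\Gr(2,r+1),\bP^4,\bQ^8$ respectively. The form $q$ is generically nondegenerate. It is everywhere nondegenerate exactly in cases \textup{(S)}, \textup{(P)} and \textup{(O)}.
\end{proposition}

\begin{proof}
Since $Q$ is smooth, $q_z$ is nondegenerate for general $z\in F$. The quadric $Q_z\subset B$ then spans $P(N_z)$, so $B$ spans $\bP^{n-1}$.

On $P(N)$ we have $L=2H-Q$, so the sections of $L$ are the quadrics containing $B$. They generate the ideal sheaf of $B$. They define a quadratic map $\mathbf q\colon\bC^n\to H^0(F,L)^\vee$ with $\mathbf q(v)=q_z(v)\in L_z^{-1}$ for $v\in N_z$. Let $Z$ be the closure of the image of
\[
\bP^n\ni[x_0:v]\longmapsto[x_0^2:x_0v:\mathbf q(v)].
\]
This map has base scheme $B\subset\{x_0=0\}$, and its inverse is a linear projection.

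We check that $Z$ is smooth. Write $[a:v:\zeta]$ for the coordinates on $Z$. The open set $\{a\ne0\}$ is $\bC^n$. The points
\[
[\,q_z(v)/\zeta:v:\zeta\,],\qquad z\in F,\quad v\in N_z,\quad 0\ne\zeta\in L_z^{-1},
\]
form a closed subvariety of $\{\zeta\neq0\}$, isomorphic to the total space of $N\otimes L$. It has dimension $n$ and contains a dense subset of $Z$, so it equals $Z\cap\{\zeta\ne0\}$. The translation by $u\in\bC^n$ extends to the automorphism
\[
[a:v:\zeta]\longmapsto[a:v+au:\zeta+2\mathbf q(u,v)+a\mathbf q(u)]
\]
of $Z$. For $v\neq0$ we have $\mathbf q(\,\cdot\,,v)\ne0$, because $\mathbf q$ cuts out the smooth scheme $B$. Hence every remaining point $[0:v:0]$ can be translated into $\{\zeta\ne0\}$, and $Z$ is smooth.

The same description shows that the hyperplane section $\{a=0\}$ is integral. Its complement is $\bC^n$, so it generates $\operatorname{Pic}Z$. Theorem~\ref{thm:FH} now gives the list of $B$, a quadric being excluded by $r\ge2$. The variety $F$ and the bundle $N$ are recovered from the system of quadrics through $B$, and their description is classical (see \cite{ESB89,FH18}). In the last two cases this system consists of three, respectively five, independent quadrics, so $F$ is the whole projective space.

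Comparing the two expressions for $K_{P(N)}$ gives $-K_F=(r-1)L-c_1(N)$, which determines $c$. Finally, $\det q$ is a nonzero section of $L^{2c-m}$.
\end{proof}

\section{Birational morphisms with double points}\label{sect:fibers}

The following proposition will be applied both to $f_i$ and to normal cones. For this reason, its divisor $E$ is allowed to be reducible or non-reduced.

\begin{proposition}\label{prop:fibers}
Let $f\colon W\to X$ be a projective birational morphism of smooth varieties. Assume that its Jacobian divisor is $sE$, where $s\ge1$ and $E$ is an effective divisor of multiplicity at most two at every point. Assume also that $-E$ is $f$-ample. Then, for each $x\in f(E)$, one of the following holds.
\begin{enumerate}
\item Over a neighborhood of $x$, the morphism $f$ is the blow-up of a smooth subvariety of codimension $s+1$, and $E$ is its exceptional divisor.
\item The scheme $f^{-1}(x)$ is smooth and connected of dimension $2s$, and all its points are double points of $E$.
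\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=\dim X$ and $F=f^{-1}(x)$. By Zariski's main theorem, $F$ is connected and its support lies in $E$. The corank of a matrix at a point is at most the order of its determinant. Hence
\begin{equation}\label{eq:upper}
\dim T_wF=\dim\ker df_w\le s\mult_wE\qquad(w\in F).
\end{equation}
Let $v$ be the order of vanishing at $x$. Let $F_0\subset F$ be its center on $W$, and let $\mu$ be the multiplicity of $E$ along $F_0$. Writing $A$ for log discrepancies, we have
\begin{equation}\label{eq:lower}
n=A_X(v)=A_W(v)+s\,v(E)\ge\codim F_0+s\mu .
\end{equation}
Together with \eqref{eq:upper}, this gives $\dim F_0=s\mu$ and $v(E)=\mu$.

Assume $\mu=2$. Then \eqref{eq:upper} shows that $F$ is smooth, and equal to $F_0$, near every point of $F_0$. Since $F$ is connected, (2) holds.

Assume $\mu=1$. Choose $k\gg0$ and generators $u_0,\dots,u_M$ of $f_*\cO(-kE)$ near $x$. They generate $\cO(-kE)$ and embed $W$ in $X\times\bP^M$. Since $v(kE)=k$, their parts $\bar u_j$ of degree $k$ at $x$ define a dominant rational map $\bP^{n-1}\dto F_0\subset\bP^M$. A general linear subspace $\bP^s\subset\bP^{n-1}$ still dominates $F_0$, and
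\[
\deg F_0=k^s\,(-E)^s\cdot F_0\ge k^s .
\]
By B\'ezout's theorem, the $\bar u_j$ have no common zero on this $\bP^s$. In particular, $\dim_xf(E)\le n-s-1$.

Let $w\in F_0$ be general. Then $E$ is smooth at $w$, and $\ker df_w=T_wF_0\subset T_wE$. Thus $f|_E$ has rank $n-s-1$ at $w$, and by the dimension bound it has this rank nearby. It therefore maps the analytic germ $(E,w)$ onto a smooth germ $Y'=\{h_0=\dots=h_s=0\}$ of codimension $s+1$.

Let $W'$ be the blow-up of $(X,x)$ along $Y'$. The rank of $df_w$ exceeds $\dim Y'$, so some $f^*h_j$ is a local equation of $E$ at $w$. Hence $f$ lifts to $W'$ near $w$, and comparison of Jacobians shows that the lift is a local isomorphism. It follows that $u_j\in I_{Y'}^k$ for all $j$. The $\bar u_j$ are then forms in $dh_0,\dots,dh_s$, and we have seen that they have no nontrivial common zero in these variables. So the $u_j$ generate $I_{Y'}^k\cO_{W'}$, which is relatively ample. They define a finite bimeromorphic morphism $W'\to W$ over $(X,x)$. It is an isomorphism because $W$ is normal, and (1) holds.
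\end{proof}

\begin{lemma}\label{lem:smooth}
In Proposition~\ref{prop:fibers}, let $T\subset X$ be a reduced closed subscheme all of whose points are of type \textup{(2)}. Then $f^{-1}(T)\to T$ is smooth.
\end{lemma}

\begin{proof}
Let $x\in T$. Near each point of $f^{-1}(x)$, the scheme $f^{-1}(T)$ embeds over $T$ as a closed analytic subspace of $T^\circ\times\Delta^{2s}$, where $T^\circ$ is a neighborhood of $x$ and $\Delta^{2s}$ is a polydisc. Each fiber of this subspace is either empty or the whole polydisc. Cover $f^{-1}(x)$ by finitely many such charts. By properness, the fiber over a point $t\in T$ close to $x$ meets one of them. Since $f^{-1}(x)$ is connected, it meets all of them. Thus, after shrinking $T^\circ$, each embedding is surjective. It is an isomorphism because $T$ is reduced.
\end{proof}

\begin{lemma}\label{lem:pic}
In Proposition~\ref{prop:fibers}, assume that $E$ is normal. Then $H^2(f^{-1}(x),\bZ)$ is generated by the class of $E$.
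\end{lemma}

\begin{proof}
We have $R^jf_*\cO_W=0$ for $j>0$. By the exponential sequence, every class is the first Chern class of a line bundle $\mathcal M$ defined over an analytic neighborhood of $x$. The reflexive hull of $f_*\mathcal M$ is trivial near $x$, so $\mathcal M$ is represented by a divisor supported on $E$. As $E$ is normal, its irreducible components over this neighborhood are disjoint. Only one of them meets the connected set $f^{-1}(x)$.
\end{proof}

\section{Building blocks of almost simple maps}\label{sect:cone}

Let $\chi$ be almost simple. Proposition~\ref{prop:fibers} applies to both $f_i$. It shows that $\codim Y_i=r$, that $\Sing E$ is a union of classes, and that $\chi$ is simple if $E$ is smooth. From now on, fix a class $R\subset\Sing E$, and let $p_i\colon R\to V_i=f_i(R)$ be the projections.

\begin{lemma}\label{lem:class}
The sets $R$ and $V_i$ are smooth projective varieties, $R=f_i^{-1}(V_i)$ as schemes, and $p_i$ is smooth of relative dimension $2s$. A curve in a fiber of $p_1$ and a curve in a fiber of $p_2$ form a basis of the space of $1$-cycles on $R$ modulo numerical equivalence.
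\end{lemma}

\begin{proof}
Start with a point of $R$ and apply $f_1^{-1}f_1$ and $f_2^{-1}f_2$ alternately. By Lemma~\ref{lem:smooth}, this gives an increasing sequence of irreducible closed sets. It stabilizes, and its limit is $R$. The same lemma shows that $R=f_i^{-1}(V_i)$ and that $p_i$ is smooth. Hence $\Sing R=p_i^{-1}(\Sing V_i)$ for both $i$. This is a proper subset of $R$ and a union of classes, so it is empty.

The curves in the fibers span the numerical classes of $1$-cycles on $R$ \cite[Chapter~IV, Proposition~3.13.3]{Kol96}, and each fiber has Picard number one by Lemma~\ref{lem:pic}. Each $f_i$ contracts a single ray. If the two curves were numerically proportional, then $f_1$ and $f_2$ would contract the same ray, and $\chi$ would be an isomorphism.
\end{proof}

Let $\sN$ and $\sN_i$ be the normal bundles of $R\subset\tX$ and $V_i\subset X_i$. By Lemma~\ref{lem:class}, $df_i$ makes $\sN$ a subbundle of $p_i^*\sN_i$ of corank $2s$. The initial term of the equation of $E$ along $R$ is a nowhere zero quadratic form $q$ on $\sN$ with values in $L^{-1}$.

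\begin{proposition}\label{prop:cone}
There are subbundles $\sK_i\subset\sN_i$ whose pull-backs to $R$ are one subbundle $\sK\subset\sN$, contained in the kernel of $q$, with the following properties. Put
\[
N=\sN/\sK,\qquad N_i=\sN_i/\sK_i,\qquad Q=\{q=0\}\subset P(N).
\]
\begin{enumerate}
\item The map $g_i\colon P(N)\to P(N_i)$ is the blow-up of a smooth connected subvariety $B_i$ of codimension $r$, with exceptional divisor $Q$. Thus $P(N_1)\dto P(N_2)$ is a simple $K$-equivalent map.
\item Over each point of $V_i$, the map $g_i$ satisfies the hypotheses of Proposition~\ref{prop:local}. The same case of that proposition occurs for all points and for both $i$.
\item $R$ is rationally connected, and the bundles $\sK_i$ are trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Blow up $\tX$ along $R$ and $X_i$ along $V_i$. Since $R=f_i^{-1}(V_i)$, we get a birational morphism between the blow-ups, under which the exceptional divisor $P(\sN_i)$ pulls back to $P(\sN)$. Its Jacobian divisor is the total transform of $sE$ minus $2s\,P(\sN)$. This is $s$ times the strict transform of $E$. Therefore $P(\sN)\to P(\sN_i)$ is birational, with Jacobian divisor $s\{q=0\}$. Its fibers embed in fibers of $p_i$, so Proposition~\ref{prop:fibers} applies to it.

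Let $z\in R$, and let $F$ be the fiber of $p_i$ through $z$. A point $[v]\in P(\sN_z)$ is a double point of the divisor $\{q=0\}$ if and only if the fiber through it has dimension $2s$. This means that $v$ lies in the subspace
\[
\sK_z=\bigcap_{z'\in F}\sN_{z'}\subset(\sN_i)_{p_i(z)} .
\]
The first description does not depend on $i$. By the second, $\dim\sK_z$ is constant along the fibers of both $p_i$, and hence on $R$. The double locus is closed, so the $\sK_z$ form a subbundle $\sK$. It descends to subbundles $\sK_i\subset\sN_i$, and it lies in the kernel of $q$.

Outside $P(\sK_i)$, the map $P(\sN)\to P(\sN_i)$ is the base change of $g_i$ by a smooth surjection. Hence $g_i$ is birational with Jacobian divisor $sQ$, and $Q$ is smooth. The rank $m$ of $N$ is at least two: otherwise $q$ would give $L\simeq N^{-2}$, contrary to Lemma~\ref{lem:pic}. So $Q$ is not empty, and $g_i$ is a smooth blow-up by Proposition~\ref{prop:fibers}.

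Let $x\in V_i$ and $F=p_i^{-1}(x)$. The map $P(N|_F)\to P((N_i)_x)$ is birational, its Jacobian is $q^s$, and its fibers have dimension at most $s$. By Proposition~\ref{prop:fibers}, it is again a smooth blow-up in codimension $r$. Its center is connected, because $b_2(P(N|_F))=2$ by Lemma~\ref{lem:pic}. This proves (1), and shows that Proposition~\ref{prop:local} applies.

The case that occurs is determined by $r$, $m$ and the Betti numbers of $F$, so it does not depend on $x$. Cases (S), (P) and (O) occur, for either $i$, exactly when $q$ is nondegenerate on $N$ at every point of $R$. They are distinguished by $m$, and the other two cases are distinguished by $r$. This proves (2).

The fibers of $p_i$ are therefore rational homogeneous. So $R$ is rationally chain connected, and hence rationally connected. The variety $V_1$ is a Fano manifold of Picard number one. It is chain connected by the images of the lines in the fibers of $p_2$, and $\sK_1$ is trivial on these lines. By \cite[Lemma~2.4]{Kan22}, a bundle on a Fano manifold that is trivial on all members of such a family is trivial. The same argument applies to $\sK_2$.
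\end{proof}

We write $\pi\colon Q\to R$ for the projection and $\gamma_i\colon Q\to B_i$ for the restriction of $g_i$. Each fiber of $\gamma_i$ maps isomorphically onto a linear $\bP^{s}$ in a fiber of $p_i$.

\section{Examples and classification}\label{sect:class}

\subsection{Examples}

\begin{example}[The eight models]\label{ex:model}
Take a row of Table~\ref{table}, with its model bundles, and let $Q=G/P_{I\cup J}$. Delete either node of $I$ from $D$. The components that still contain a node of $I\cup J$ form the diagram $A_1\times A_r$, $A_4$ or $D_5$, marked as in case (S), (P) or (O). Thus $N\subset p_i^*N_i$, and $P(N)\to P(N_i)$ is the blow-up of a smooth subvariety $B_i$ of codimension $r$. For both $i$, the exceptional divisor is the quadric bundle $Q\subset P(N)$. Put
\[
X_i=P(N_i\oplus\cO),\qquad\tX=P(N\oplus\cO),
\]
and let $E\subset\tX$ be the fiberwise cone over $Q$.

The quadrics through the fibers of $B_i\to V_i$ generate an ideal sheaf on $X_i$. Its pull-back is $\cO(-E)$, and these quadrics embed $F$. So $\tX\to X_i$ is the blow-up of this ideal. Its Jacobian divisor is $(r-1)E$ for both $i$. The divisor $E$ has ordinary double points of rank at least four along the section $P(\cO)\simeq R$, and is smooth elsewhere. Hence $X_1\dto X_2$ is almost simple, $\Sing E=R$, and the normal bundles are the model bundles.
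\end{example}

\begin{example}[Non-constant rank]\label{ex:seven}
In type 1 with $r=2$, a point of $R$ is a pair consisting of a line $\ell$ and a plane $\Pi$ in $\bC^3$. We have
\[
N=\Hom(\bC^3/\ell,\Pi),\qquad N_1=\Hom(\bC^3/\ell,\bC^3),\qquad N_2=\Hom(\bC^3,\Pi).
\]
Replace these bundles by their subbundles of endomorphisms of trace zero. On each fiber of $N_i$ the trace is a tensor of rank two, so it cuts out a smooth hyperplane section of $\bP^1\times\bP^2$. The construction of Example~\ref{ex:model} now gives an almost simple map of dimension seven, belonging to case (S$'$). Its centers are singular, so it is not simple.
\end{example}

\subsection{Constant rank}

We return to the situation of Section~\ref{sect:cone}. The form $q$ is generically nondegenerate on $N$. So the tangent cones of $E$ have constant rank along $R$ exactly in cases (S), (P) and (O).

In these cases we construct a smooth projective variety $\Phi\to Q$ to which Theorem~\ref{thm:flag} applies. All bases that occur are rationally connected, and hence simply connected. Therefore the $\bP^1$-fibrations on the fibers of a flag bundle are defined on its whole total space. The fibrations that we construct will be as many as the Picard number of $\Phi$, and $\Phi$ will be chain connected by their fibers. These fibers are then numerically independent.

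Once $\Phi$ is known to be a complete flag manifold, with diagram $D$, we get $R=G/P_I$ and $Q=G/P_{I\cup J}$ for some $I=\{i_1,i_2\}$ and $J$. Here $i_k$ denotes the node corresponding to the lines in the fibers of $\gamma_k$.

\begin{proposition}\label{prop:PO}
In case \textup{(P)}, the bundle $Q\to R$ is that of type 6 or 7. In case \textup{(O)}, it is that of type 8.
\end{proposition}

\begin{proof}
The morphism $\pi$ is a smooth quadric bundle with fiber $\bQ^4$ or $\bQ^6$. Let $\Phi\to R$ be the associated bundle of complete flag manifolds, of type $A_3$ or $D_4$. By Proposition~\ref{prop:local}, its restriction to a fiber $F$ of $p_k$ is the projection onto $F$ of the complete flag manifold of type $A_4$ or $D_5$. Thus $\Phi\to V_k$ is also a flag bundle, and it supplies one more $\bP^1$-fibration for each $k$. In total we have five, respectively six, fibrations, which is the Picard number of $\Phi$. So Theorem~\ref{thm:flag} applies.

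The diagram $D$ is obtained from $A_3$ or $D_4$ by joining each of $i_1$ and $i_2$ to an end node by a simple edge. The nodes $i_1$ and $i_2$ are not adjacent, since $D$ has no cycle.

For $A_3$, the set $J$ is the middle node. Opposite ends give $A_5$, and equal ends give $D_5$. For $D_4$, equal ends would give two branch nodes, so the ends are different and $D=E_6$. The node in $J$ is a spinor node in both subdiagrams $D_5$, so it is the third end of $D_4$.
\end{proof}

Now consider case (S). By Proposition~\ref{prop:cone} and Theorem~\ref{thm:roofs}, $Q$ is a locally trivial family of roofs over a smooth projective variety $M$, with projections $\gamma_1$ and $\gamma_2$. Over a subvariety $\{\mathrm{pt}\}\times\bP^r$ of a fiber of $B_k\to V_k$, the bundle $\gamma_k$ is
\begin{equation}\label{eq:tangent}
\Fl(1,2;r+1)=P(T_{\bP^r})\longrightarrow\bP^r .
\end{equation}

\begin{lemma}\label{lem:exclude}
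In case \textup{(S)}, these roofs are not of type $G_2^\dagger$, and not of type $C_{3r/2-1}$ with $r\ge4$.
\end{lemma}

\begin{proof}
Assume that the type is $G_2^\dagger$. By semicontinuity, the distinguished points of Lemma~\ref{lem:ott} form a closed subset of $Q$. It maps bijectively onto $B_2$, so it is a section of $\gamma_2$. By \eqref{eq:tangent}, $T_{\bP^3}$ then has a line subbundle $\cO(d)$. Hence
\[
0=c_3(T_{\bP^3}(-d))=(2-d)(d^2-2d+2),
\]
and $d=2$. This is impossible, since $H^0(T_{\bP^3}(-2))=0$.

Assume that the type is $C_{3r/2-1}$ with $r\ge4$. The fibers $P(U_{r-1}^\perp/U_{r-1})$ of one projection of the roof carry contact structures, which are preserved by the automorphisms of the roof. Hence the fibers of one $\gamma_k$ carry a family of contact structures. A contact structure on a projective space comes from a symplectic form that is unique up to a scalar. By \eqref{eq:tangent}, $T_{\bP^r}$ then has a nondegenerate form with values in some $\cO(d)$. Taking determinants gives $2(r+1)=rd$, which contradicts $r\ge4$.
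\end{proof}

\begin{proposition}\label{prop:S}
In case \textup{(S)}, the bundle $Q\to R$ is that of one of the types 1--5.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exclude}, the roof is homogeneous. Let $(D_0,\{i_1,i_2\})$ be its marked Dynkin diagram, and let $\Phi\to Q\to M$ be the associated bundle of complete flag manifolds. It has $\#D_0$ smooth $\bP^1$-fibrations over $M$.

Let $\Phi_k\to Q$ be the bundle of complete flags in $T_{\gamma_k}$. For each type allowed by Lemma~\ref{lem:exclude}, $T_{\gamma_k}$ corresponds, up to twist and duality, to the standard representation of a factor $A_{r-2}$ of the Levi subgroup. For types $A_r^M$ and $D_r$ this is the only factor, and $\Phi=\Phi_1=\Phi_2$. For the other types the Levi subgroup has type $A_{r-2}\times A_{r-2}$, with one factor for each $k$, and $\Phi=\Phi_1\times_Q\Phi_2$. (For $r=2$ this means $\Phi=Q$.)

Over a point of $V_k$ we have $T_{\gamma_k}=\Hom(U_2/U_1,\bC^{r+1}/U_2)$, where $U_1\subset U_2$ is the tautological flag. Along a fiber of $\pi$, the space $U_2$ is fixed. So $T_{\gamma_k}$ is projectively trivial on the fibers of $\pi$, and $\Phi_k$ is pulled back from a flag bundle over $R$. Consequently $\Phi\to Q$ is pulled back from $R$ as well.

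The morphism $\pi$ is a smooth quadric surface bundle over a simply connected base. Its two rulings are $\bP^1$-fibrations of $Q$, and by the previous paragraph they lift to $\Phi$. We now have $\#D_0+2$ fibrations. This is the Picard number of $\Phi$, because $\rho(Q)=4$ and $\rho(\Phi/Q)=\#D_0-2$. By Theorem~\ref{thm:flag}, $\Phi$ is a complete flag manifold. Its diagram $D$ consists of $D_0$ and the two nodes of $J$.

The fiber of $Q\to V_k$ is $\bP^1\times\Fl(1,2;r+1)$. This variety determines the marked components of its diagram \cite{Dem77}. Thus, after deleting $i_{3-k}$ from $D$, the components meeting $J\cup\{i_k\}$ are $A_1$ and $A_r$. The set $J$ consists of the node of $A_1$ and the first node of $A_r$, and $i_k$ is the second node of $A_r$. It follows that each $i_k$ is joined to exactly one node of $J$, by a simple edge, and that no other edge meets $J$.

Suppose that $i_1$ and $i_2$ are joined to the same node of $J$. Since $D$ has no cycle, $D_0$ is disconnected. So $D_0=A_{r-1}\times A_{r-1}$, and we get type 3.

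Suppose that they are joined to different nodes. The roofs $A_{r-1}\times A_{r-1}$, $A_r^M$, $D_4$ and $C_2$ give types 1, 2, 4 and 5 respectively. The remaining roofs do not give Dynkin diagrams. Indeed, $A^G_{2r-2}$ gives two branch nodes, $D_r$ with $r\ge5$ gives a diagram containing the affine diagram $\widetilde E_6$, and neither $F_4$ nor $G_2$ lies in a larger connected Dynkin diagram.
\end{proof}

\subsection{Non-constant rank}

In cases (S$'$) and (P$'$), both $p_i$ are projective bundles, and $L$ is $\cO(1)$ on their fibers. So $R$ is itself a roof.

\begin{proposition}\label{prop:Sprime}
In case \textup{(S$'$)}, $R$ is $\bP^2\times\bP^2$, $\Fl(2,3;5)$, $\Fl(1,3;4)$ or $F_4/P_{2,3}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:roofs}, it is enough to exclude that $R$ has type $G_2^\dagger$. Assume that it does. The roofs in $Q$ are complete flag manifolds of rank two. After exchanging the indices, we may therefore assume that $T_{\gamma_1}$ has degree $-a$ on the fibers of $\gamma_2$, with $a\in\{0,1\}$. Since $T_{\gamma_1}$ is a subbundle of $\pi^*T_{p_1}$, each fiber $\ell$ of $\gamma_2$ carries an exact sequence
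\[
0\to\cO(-a)\to\pi^*T_{p_1}|_\ell\to\cO(a-2)\to0 ,
\]
which splits. Thus $T_{p_1}$ has the same splitting type on all the lines $\pi(\ell)$.

Fix $x\in V_2$, and let $z$ be the distinguished point of the plane $p_2^{-1}(x)$. The lines $\pi(\ell)$ cover this plane, so one of them passes through $z$. By Lemma~\ref{lem:ott}, all of them do. This says that $(B_2)_x$ lies in the proper linear subspace $P(N_z)\subset P((N_2)_x)$. But $(B_2)_x$ spans $P((N_2)_x)$, as we saw in the proof of Proposition~\ref{prop:local}.
\end{proof}

\begin{proposition}\label{prop:Pprime}
In case \textup{(P$'$)}, $R$ is $\Fl(1,5;6)$ or $\OG(4,10)$.
\end{proposition}

\begin{proof}
The other roofs of $\bP^4$-bundles are $\bP^4\times\bP^4$ and $\Fl(4,5;9)$. Their bases have odd index, namely $5$ and $9$. We show that $K_{V_1}$ is divisible by two. We omit pull-backs from the notation.

The equality $g_1^*K_{P(N_1)}=g_2^*K_{P(N_2)}$ gives $K_{V_1}-c_1(N_1)=K_{V_2}-c_1(N_2)$ on $R$. A divisor class that is pulled back from both bases vanishes, so $K_{V_1}=c_1(N_1)$.

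On each fiber of $B_1\to V_1$, the normal bundle of $B_1\subset P(N_1)$ has determinant $\cO(5)$. So its first Chern class is $5H+\nu$ for some $\nu\in\operatorname{Pic}V_1$. The blow-up $g_1$ gives an exact sequence
\[
0\to T_{P(N)}\to g_1^*T_{P(N_1)}\to\mathcal G\to0 ,
\]
where $\mathcal G$ is a bundle of rank two on $Q$ with first Chern class $5H+\nu-Q$. Since $Q=2H-L$, its Chern character on $P(N)$ satisfies
\[
\ch_2(\mathcal G)=Q\cdot(5H+\nu-2Q)=2H^2+(2\nu+3L)H-L(\nu+2L).
\]
As $m\ge3$, the classes $1$, $H$ and $H^2$ are independent over $H^*(R)$. We compute $\ch_2$ of the two tangent bundles from the Euler sequences, and compare the coefficients of $H$. This yields
\[
c_1(N)+3L=c_1(N_1)-2\nu .
\]
By Proposition~\ref{prop:local}, the left side is trivial on the fibers of both $p_i$, so it vanishes. Hence $K_{V_1}=2\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion was proved at the beginning of Section~\ref{sect:cone}. Part (1) follows from Propositions~\ref{prop:PO}, \ref{prop:S}, \ref{prop:Sprime} and \ref{prop:Pprime}.

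Under the assumption of (2), we are in case (S), (P) or (O), so $Q=G/P_{I\cup J}$ for a row of the table. The line bundle $H|_Q$ has degree zero on the fibers of $\gamma_1$ and $\gamma_2$, and degree one on the lines in the fibers of $\pi$. Its weight is therefore $\sum_{j\in J}\omega_j$. We have $N^\vee=\pi_*(H|_Q)$ because $Q\subset P(N)$ is a quadric bundle, and $N_i^\vee=p_{i*}N^\vee$ because $g_i$ is birational. So these are the model bundles, and (2) follows from Proposition~\ref{prop:cone}. The converse is Example~\ref{ex:model}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Since $E$ is normal, $\dim X_i\ge\dim R+3$. In Table~\ref{table}, the only varieties $R$ of dimension at most seven are $\bP^2\times\bP^2$ and $\Fl(1,3;4)$. They have dimensions four and five, and $r=2$ for both. Example~\ref{ex:seven} shows that the bound is sharp.
\end{proof}

\section{Symplectic varieties}\label{sect:symp}

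Huybrechts asked whether a simple $K$-equivalent map between symplectic varieties must be a Mukai flop. This was confirmed in \cite[Theorem~6.2]{Kan22}. For almost simple maps, the classes in $\Sing E$ are those of stratified Mukai flops.

\begin{theorem}\label{thm:symp}
Let $\chi$ be almost simple, and assume that $X_1$ has a holomorphic symplectic form. Then, for every class $R\subset\Sing E$, the pair $(r,R)$ is that of type 2, 7 or 8.
\end{theorem}

\begin{proof}
The map $\chi$ is an isomorphism in codimension one. So the form $\sigma_1$ on $X_1$ induces a symplectic form $\sigma_2$ on $X_2$ with $f_1^*\sigma_1=f_2^*\sigma_2$. Let $w\in R$ and $\xi\in(T_{p_2})_w$. Then $df_2(\xi)=0$, so $df_1(\xi)$ is $\sigma_1$-orthogonal to the image of $(df_1)_w$. By Theorem~\ref{thm:main}, $R$ embeds in $V_1\times V_2$, so $df_1$ is injective on $T_{p_2}$. We obtain a fiberwise injective map
\[
T_{p_2}\longrightarrow(\operatorname{coker}df_1|_R)^\vee=(p_1^*N_1/N)^\vee .
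\]
Both bundles have rank $2s$, so it is an isomorphism.

Write $\iota$ for the Fano index, and take degrees on a line in a fiber $F$ of $p_1$. With $c$ as in Proposition~\ref{prop:local}, we find $\iota(F)-\iota(V_2)=-c$. The same holds for $V_1$. Thus both $V_i$ have index $r+3$ if $F=\Gr(2,r+1)$, index $8$ if $F=\bP^4$, and index $12$ if $F=\bQ^8$.

For types $1,\dots,8$, the indices of the bases are
\[
r+1,\quad r+3,\quad 2r,\quad 9,\quad 5\text{ and }7,\quad 6,\quad 8,\quad 12 .
\]
This leaves types 2, 7 and 8, and type 3 with $r=3$. In the last case $(r,R)$ is also the pair of type 2.
\end{proof}

\begin{thebibliography}{OSWW17}

\bibitem[BFMT20]{BFMT20}
V.~Benedetti, S.~A.~Filippini, L.~Manivel and F.~Tanturri, \emph{Orbital degeneracy loci and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020).

\bibitem[CF07]{CF07}
P.-E.~Chaput and B.~Fu, \emph{On stratified Mukai flops}, Math. Res. Lett. \textbf{14} (2007); arXiv:math/0611470.

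\bibitem[Dem77]{Dem77}
M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem[DS14]{DS14}
W.~Donovan and E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. \textbf{150} (2014); arXiv:1206.0219.

\bibitem[ESB89]{ESB89}
L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona transformations}, Amer. J. Math. \textbf{111} (1989), 783--800.

\bibitem[FH18]{FH18}
B.~Fu and J.-M.~Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018), 55--89.

\bibitem[Fu07]{Fu07}
B.~Fu, \emph{Extremal contractions, stratified Mukai flops and Springer maps}, Adv. Math. \textbf{213} (2007); arXiv:math/0605431.

\bibitem[Kan22]{Kan22}
A.~Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. \textbf{302} (2022), 2037--2057.

\bibitem[Kaw02]{Kaw02}
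Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[Li19]{Li19}
D.~Li, \emph{On certain $K$-equivalent birational maps}, Math. Z. \textbf{291} (2019).

\bibitem[Mar01]{Mar01}
E.~Markman, \emph{Brill--Noether duality for moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{10} (2001), 623--694.

\bibitem[Nam06]{Nam06}
Y.~Namikawa, \emph{Birational geometry of symplectic resolutions of nilpotent orbits}, Adv. Stud. Pure Math. \textbf{45} (2006), 75--116.

\bibitem[OSW16]{OSW16}
G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Flag bundles on Fano manifolds}, J. Math. Pures Appl. \textbf{106} (2016); arXiv:1601.07299.

\bibitem[OSWW17]{OSWW17}
G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and J.~A.~Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\bP^1$-fibrations: a geometric characterization of flag varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017).

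\bibitem[RZ26]{RZ26}
M.~Rampazzo and N.~Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem[VM98]{VM98}
H.~Van Maldeghem, \emph{Generalized polygons}, Birkh\"auser, Basel, 1998.

\end{thebibliography}

\end{document}
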